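# Normal diffusion and exact vacancy localization in the triangular lattice dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard dimers on the triangular lattice that translate but never rotate. Simulations of this model near close packing gave subdiffusion, $\langle x^2\rangle\propto t^{\beta}$ with $\beta\approx0.47$. We prove that the asymptotic exponent is $\beta=1$ at every positive monomer density. A tagged monomer and a tagged dimer both converge to nondegenerate Brownian motion, and near close packing their diffusion constants are bounded below by a power of the monomer density. At zero density, a large finite cluster of monomers is delocalized with probability close to one. We also solve the single-monomer problem. The law of the monomer tree is given by minors of a lattice Green function, and its size has an exponential tail. The probability that the monomer cannot move is an explicit algebraic number, $0.28084\ldots$

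## I. Introduction

The equilibrium theory of planar dimers is well developed. Close packings are counted by Pfaffians [1], and there is no phase transition at positive monomer density [2]. On the triangular lattice, dimer correlations are short ranged even at close packing [3]. Xu has recently proved spectral gaps for flip dynamics on this lattice and constructed a one-monomer state from a punctured Kasteleyn operator [4].

Much less is known when dimers may only slide into vacancies. For one vacancy on the square lattice, Bouttier, Bowick, Guitter and Jeng extended Temperley's bijection to spanning webs [5]. Poghosyan, Priezzhev and Ruelle then computed the jamming probability [6].

Jeng, Bowick, Krauth, Schwarz and Xing simulated the triangular lattice [7]. They found that a single monomer is confined to a tree of mean size $8.16$, with an apparently exponential size distribution. Small monomer clusters diffused with exponent $0.46\pm0.06$, and dimers at low monomer density with exponent $0.47\pm0.02$. They left open whether normal diffusion is eventually restored. As far as we know, that question has remained open and their localization results have remained numerical.

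Positive self-diffusion has been proved for kinetically constrained gases of point particles. These include models with a mobile vacancy cluster, treated by Bertini and Toninelli [8] and in general by Shapira [9], and the Kob–Andersen model [10]. We borrow from these works the ideas of a mobile cluster, an empty frame, and comparison along paths of moves. Their proofs use a product equilibrium measure and permutations of single sites, and neither is available here. Dimers also conserve their orientations, so a hole moving through a dense region must repack whatever mixture it meets.

### A. Model and Summary of Results

We represent the lattice by $\mathbb Z^2$, with bonds along $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$. A dimer $\{x,x+e_i\}$ has *type* $i$ and position $x$. Types 1 and 2 are called horizontal and vertical.

Each dimer attempts each of its six unit translations at rate $1/6$, and succeeds if no overlap results. A translation along its axis is a *glide*, which displaces one monomer by two steps. Any other translation is a *swap*, which displaces two monomers by the opposite unit vector. These are the dynamics of Ref. [7]. Below, $c$ and $C$ denote positive constants whose values may change.

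First place one monomer at the origin of the rhombus $|x_1|,|x_2|\le 2L-1$, and choose a uniform dimer covering of the other sites. Let $T$ be the tree of sites that the monomer can reach.

**Theorem 1.** *Uniformly in $L$, $P(|T|>s)\le Ce^{-cs}$. For integers $s<L$, $P(|T|>s)\ge6^{-s}$. The law of $T$ converges as $L\to\infty$, and in the limit*

$$
P(|T|=1)=\big[(1-g_0-g_2)^2-3g_1^2\big]^2(1-g_0+2g_2)^2=0.28084\ldots, \tag{1}
$$

*where*

$$
g_0=(1+\sqrt3)\Big(1-\big(\tfrac34\big)^{1/4}\Big),\qquad
g_1=\frac{1-g_0}{2}-\sqrt{g_0},\qquad
g_2=\sqrt{g_0}-\frac{1+4g_0-g_0^2}{4}. \tag{2}
$$

As in Ref. [7], a finite cluster of monomers is *delocalized* if one of them can reach infinitely many sites.

**Theorem 2.** *Sample a configuration from any Gibbs state of the close-packed model, and remove the dimers meeting a fixed $\ell\times\ell$ square. The resulting cluster is delocalized with probability at least $1-Ce^{-c\ell^2}$.*

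Our main result concerns the equilibrium state $\mu$ with monomer fugacity $z>0$ and monomer density $\rho\in(0,1)$. Tag a monomer, or a dimer of a given type, and let $X_t$ be its displacement.

**Theorem 3.** *For every $z>0$ and either kind of tag, there is a positive definite matrix $D$ such that $\epsilon X_{t/\epsilon^2}$ converges in law, as $\epsilon\to0$, to Brownian motion with covariance $2D$. For every vector $u$,*

$$
\frac{\langle(u\cdot X_t)^2\rangle}{2t}\ \downarrow\ u\cdot Du\qquad(t\to\infty). \tag{3}
$$

*There are absolute constants $c,c',K>0$ such that, for $z\le1$ and $|u|=1$,*

$$
u\cdot Du\ \ge\ c\,z^K\ \ge\ c'\rho^{5K/2}. \tag{4}
$$

Thus $\langle|X_t|^2\rangle$ grows asymptotically as $t$, and $\langle|X_t|\rangle$ as $t^{1/2}$. *The anomalous law seen at finite density is a transient, which ends after a time at most polynomial in $1/\rho$.* Our constant $K$ is very large, and we do not determine the behavior of an isolated pair at zero density.

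Section II states the general results that we use. Section III treats a single monomer. Section IV constructs a traveling hole and proves Theorem 2. Section V uses this hole to prove Theorem 3.

## II. Methods

We need two equilibrium facts [2].

First, the monomer–dimer Gibbs state is unique for each $z>0$. It is therefore translation invariant and has a trivial tail $\sigma$-field.

Second, on a finite graph the partition function $\sum z^{\#\text{monomers}}$ equals $\prod_j(z-i\lambda_j)$. The $\lambda_j$ are real and symmetric about zero, and they interlace those of the graph with one vertex deleted.

Let $\nu$ be $\mu$ conditioned on the presence of the tagged particle at the origin. Every move has an inverse with the same rate, so the configuration $\xi_t$ seen from the tag is reversible with respect to $\nu$. For a tagged configuration $\eta$ and a local function $f$, put

$$
Y(\eta)=u\cdot(\text{position of the tag})+f(\eta\text{ seen from the tag}),
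\qquad
\mathcal D(f)=\frac16\Big\langle\sum_{\text{allowed moves}}(\Delta Y)^2\Big\rangle_\nu .
$$

The standard theory of reversible processes [11–13] gives Eq. (3), with

$$
2\,u\cdot Du=\inf_{f\text{ local}}\mathcal D(f). \tag{5}
$$

We recall the reason. Write $u\cdot X_t=M_t+I_t$, where $M_t$ is a martingale and $I_t$ is the integral of the local drift $\varphi$. Under time reversal $X_t$ is odd and $I_t$ is even, so $\langle(u\cdot X_t)^2\rangle=t\mathcal D(0)-\langle I_t^2\rangle$. By the spectral theorem, $\langle I_t^2\rangle/t$ increases to $2\langle\varphi,(-\mathcal L)^{-1}\varphi\rangle$, where $\mathcal L$ is the generator of $\xi_t$. The variational form of this quantity is Eq. (5). Local functions suffice because the moves have finite range and bounded rates.

We also use the invariance principle of Refs. [11,12]. If $\xi_t$ is reversible and ergodic, and the drift and martingale are square integrable, then $\epsilon X_{t/\epsilon^2}$ converges to Brownian motion with covariance $2D$. The integrability conditions are automatic here. For Theorem 3 we must therefore prove ergodicity and bound Eq. (5) from below.

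## III. Dynamics of a Single Monomer

### A. A determinant formula

The sites with two even coordinates form a coarse triangular lattice. We include in it the boundary $\max(|x_1|,|x_2|)=2L$, which lies just outside the rhombus. Let $o$ be the origin and $W$ the set of the other interior coarse vertices.

The remaining sites of the rhombus are the midpoints of the non-boundary coarse edges. Two midpoints are neighbors exactly when their edges belong to a common coarse triangle.

The dimer at $v\in W$ covers the midpoint of an edge $vv'$, and we draw an arrow $v\to v'$, as in Ref. [5]. No edge carries two arrows. A glide reverses an arrow that points at the monomer. Hence $T$ consists of $o$ and the vertices whose arrows lead to $o$.

We now count the coverings with given arrows. The midpoints of the remaining, *free*, edges must be paired within triangles. Equivalently, each free edge is assigned to one of its two triangles so that every triangle receives an even number. This is the arrow representation of kagome dimers [14].

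Consider the dual graph whose vertices are the triangles and whose edges are the free edges. A component with $n$ vertices and $m$ edges has $2^{m-n+1}$ such assignments if $m$ is even, and none otherwise. Indeed, reassigning an edge changes the parities at its two ends, and the incidence matrix has rank $n-1$ modulo 2.

Each component is bounded on the outside by a cycle $\gamma$, which is either an arrow cycle or the coarse boundary. It has $h$ holes $\gamma_1,\dots,\gamma_h$, each an arrow cycle or the tree $T$. Let $A$ denote the number of enclosed triangles, with $A(T)=0$. Then $m-n+1=h$ and $n=A(\gamma)-\sum_i A(\gamma_i)$, so

$$
m=\big(A(\gamma)-1\big)-\sum_i\big(A(\gamma_i)-1\big).
$$

By induction from the innermost cycles, all these numbers are even exactly when $A$ is even for the cycles surrounding $o$ and odd for the others. The boundary, with $A=8L^2$, meets this condition. Counting the sides of the enclosed triangles shows that $A(\gamma)$ has the parity of the length of $\gamma$.

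*An arrow configuration with $q$ cycles therefore has $2^{q+1}$ completions if its cycles around $o$ have even length and all its other cycles have odd length. Otherwise it has none.*

Draw a cut from $o$ running just below the negative horizontal axis. Put $\sigma_{vv'}=-1$ on the coarse edges that it crosses and $\sigma_{vv'}=1$ on the others. For functions vanishing outside $W$, define

$$
(Qf)(v)=\sum_{v'\sim v}\big(f(v)+\sigma_{vv'}f(v')\big),\qquad v\in W.
$$

Expand $\det Q$ by choosing one of the six terms in each row, as in Forman's formula [15]. Each choice is an arrow configuration. Its weight is the product over its cycles of $1-\prod(-\sigma)$. This factor is 2 for the allowed cycles and 0 for all others, including doubled edges. Hence the number of coverings is $2\det Q$.

Let $\tau$ be a tree with vertices in $W\cup\{o\}$ that contains $o$. Prescribing the arrows along $\tau$ deletes its vertices from $Q$. With $G=Q^{-1}$, Jacobi's identity for complementary minors gives

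$$
P(\tau\text{ is a subtree of }T)=\det\big[G(v,v')\big]_{v,v'\in\tau\setminus\{o\}}. \tag{6}
$$

### B. The size of the tree

Split $\langle f,Qf\rangle=\sum_{\text{edges}}(f(v)+\sigma_{vv'}f(v'))^2$ among the upward triangles of the infinite coarse lattice. Each triangle contributes at least the sum of $f^2$ over its vertices:

- For a triangle containing $o$, this follows from $f(o)=0$.
- On any other triangle $\sigma$ has product 1 and can be absorbed into the signs of $f$. The contribution is then $\sum f^2+(\sum f)^2$.

Every vertex lies in three upward triangles, so $Q\ge3$. Clearly $Q\le12$.

For $\lambda\ge3$,

$$
\frac{\lambda^2-19\lambda+112}{192}-\frac1\lambda=\frac{(\lambda-3)(\lambda-8)^2}{192\lambda}\ge0.
$$

Since $Q(v,v)=6$ and $Q^2(v,v)\le42$, it follows that $G(v,v)\le5/24$. Applying the Hadamard–Fischer inequalities to $Q$ and to $G$, we obtain for a tree with $n$ edges

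$$
6^{-n}\le P(\tau\text{ is a subtree of }T)\le(5/24)^n. \tag{7}
$$

A straight path gives the lower bound in Theorem 1.

Let $c_n$ count self-avoiding walks of $n$ steps. Of the 25 nonbacktracking two-step continuations of a walk, two close a triangle. Thus $c_{n+2}\le23c_n$ for $n\ge1$. Because $23(5/24)^2=575/576$, the product $c_n(5/24)^n$ decays exponentially. Fix $r$ with $e(r+1)c_r(5/24)^r\le1/2$.

Grow a subtree of $T$ from $o$. As long as some vertex is at tree distance at least $r$ from the subtree, attach the first $r$ edges of the path toward that vertex. If this stops in fewer than $j$ steps, then $|T|\le jr(2r+1)^2$.

A tree built in $j$ steps is specified by the shapes of its paths and the number of paths attached at each of its $jr+1$ vertices, listed in order of discovery. There are therefore at most $\binom{jr+j}{j}c_r^j\le[e(r+1)c_r]^j$ such trees. Equation (7) yields

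$$
P\big(|T|>jr(2r+1)^2\big)\le2^{-j},
$$

which is the exponential tail.

The series $G=\frac1{12}\sum_n(1-Q/12)^n$ converges uniformly in $L$. Hence each entry of $G$ tends to its infinite-lattice value. Equation (6), inclusion–exclusion and the tail bound show that the law of $T$ converges. Its mean size is exactly the convergent sum of the minors (6) over all self-avoiding walks from $o$.

### C. The jamming probability

Let $G_6$ be the restriction of the limiting $G$ to the six neighbors of $o$. Inclusion–exclusion in Eq. (6) gives $P(|T|=1)=\det(1-G_6)$. We compute $G_6$ by passing to a slit plane, a device used for the square grid by Kenyon and Wilson [16].

Draw the coarse lattice with equilateral triangles of unit side. Let $v_j$ be the neighbor of $o$ at angle $j\pi/3$. Let $Q_0$ be 6 plus the adjacency operator of the full lattice.

Take the square-summable $f$ that vanishes on the slit $\{(n,0):n\le0\}$ and solves $Q_0f=\delta_{v_0}$ off the slit. It is symmetric about the horizontal axis. At each slit vertex other than $o$, the upper and lower contributions to $Qf$ cancel. Thus $f=G(\cdot,v_0)$. Put $g_j=f(v_j)=f(v_{-j})$, so that $g_3=0$.

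Let $F_j$ be the horizontal Fourier transform of $f$ in row $j$, and write $\zeta=e^{i\theta}$. For $j\ne0$,

$$
(6+2\cos\theta)F_j+2\cos(\theta/2)(F_{j-1}+F_{j+1})=0.
$$

Taking the decaying solution, we find that the transform of $Q_0f$ in row 0 is $\kappa F_0$, where

$$
\kappa(\theta)=2\sqrt{\cos^2\theta+4\cos\theta+7}=\frac{S(\zeta)S(1/\zeta)}{|\alpha|},
\qquad
S(\zeta)=\sqrt{(1-\alpha\zeta)(1-\bar\alpha\zeta)}=\sum_{n\ge0}S_n\zeta^n .
$$

Here $S_0=1$, and $\alpha=-2+i\sqrt3+12^{1/4}(1-i)$ is the root of $\alpha+1/\alpha=-4+2i\sqrt3$ inside the unit circle.

The solution is $F_0=|\alpha|\zeta/S(\zeta)$. Indeed, it contains only positive powers of $\zeta$, and the only positive power in $\kappa F_0=\zeta S(1/\zeta)$ is $\zeta$ itself. Hence $g_0=|\alpha|$, which simplifies to the value in Eq. (2).

The value of $Q_0f$ at $(-n,0)$ is $S_{n+1}$. Taking $n=0$, and then the alternating sum over $n\ge1$, which telescopes, gives

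$$
S_1=g_0+2g_1+2g_2,\qquad S(-1)-1+S_1=2g_2.
$$

Since $\kappa(\pi)=4$, we have $S(-1)=2\sqrt{g_0}$. Also $S(-1)^2=|1+\alpha|^2=1-2S_1+g_0^2$. Solving these relations gives the rest of Eq. (2). Numerically,

$$
g_0\approx0.189591,\qquad g_1\approx-0.030216,\qquad g_2\approx0.004816.
$$

Rotating the cut by $\pi/3$ amounts to a sign change on the sector that it sweeps. So $G_6$ commutes with a signed cyclic shift whose sixth power is $-1$. Its eigenvalues are $g_0+2g_1\cos\theta+2g_2\cos2\theta$, for $\theta=\pm\pi/6,\pm\pi/2,\pm5\pi/6$. This gives Eq. (1) and completes the proof of Theorem 1.

## IV. Delocalization of Monomer Clusters

### A. Rearranging a rectangle

We start with a simple observation. *Suppose two sites of an elementary triangle are vacant and a dimer covers the third. Then that dimer can move onto a side of the triangle in one step.* It swaps if it is parallel to the vacant side, and glides otherwise.

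Fix $w=10^4$. Let $R$ be a rectangle of width $a\ge w$ and height at most $2a$. A *band* is a set of consecutive rows of $R$.

Call a configuration *open* if some band of $w$ rows contains no tag and meets exactly one dimer, a vertical one at distance at least 20 from the edges of the band. We call this dimer the *tug*. If no monomer is tagged, the band may instead be completely empty.

**Lemma 1.** *Let two open configurations agree on the dimers not meeting $R$, and have equal numbers of each type meeting $R$. If there is a tag, assume that it either occupies the same place outside $R$ in both, or lies in $R$ at distance at least 20 from the edges in both. Then the configurations are connected by allowed moves of the dimers meeting $R$. Outside $R$, these dimers use only sites that they cover initially or finally.*

*Proof.* We bring both configurations to the same normal form, moving dimers only onto sites of $R$. Three operations are needed.

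*Parking.* The points of $20\mathbb Z^2$ in the current band at distance at least 20 from its edges are called *bays*. A bay holds one object, either a dimer or the tagged monomer. A band of height at least $w-30$ has more than $5a$ bays.

Dimers travel freely in the lanes between the bays. The tug can shift the tagged monomer by $\pm2e_2$ by gliding onto it, and by $\pm e_1$ or $\pm e_3$ by swapping onto it. It can walk around the monomer between these moves. Any object can therefore be taken to any free bay. In particular, the parked objects can follow the band as it moves.

*Clearing a row.* Scan the row above the band from right to left. If the current site $x$ is covered, it forms a triangle with two vacant sites of $R$, namely $x-e_2$ and one of $x+e_1$, $x-e_3$. Move its dimer into that triangle, lower it into the band, and park it. This also works for dimers protruding from $R$.

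If $x$ holds the tagged monomer, let the tug glide up onto $x$. This puts the monomer two rows lower. The tug then steps to the right, returns to the band, and parks the monomer. At the end of the scan the band has gained a row.

*Laying a shelf.* Two rows can hold $a-1$ dimers of any one type. Fix such a pattern for each type and call it a *shelf*. Clearing also works on the lower side of the band, by a rotation through $\pi$. By reversing it, we can build a shelf on either side from parked dimers.

Now sweep the band to the top of $R$ by clearing successive rows. After each row, lay shelves at the bottom of the band as long as $a-1$ untagged dimers of one type are parked. If the tagged monomer lies in $R$, the tug is excluded from this count and stays in the band. At most $3a$ objects remain parked, and clearing the next row adds at most $a$.

The dimers taken from $r$ rows cover at most $(a+2)(r+2)$ sites. Even with $3a$ objects parked initially, the shelves occupy at most

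$$
\frac{(a+2)(r+2)+6a}{a-1}\le r+15
$$

rows, since $r\le2a$. The band thus never falls more than 15 rows below its initial height during a sweep.

Next sweep from the top of $R$ to the bottom in the same way. The height stays at least $w-30$. At the end, every dimer meeting $R$ is parked or on a shelf. The number of shelves of each type is determined by the original counts.

We can carry the band through the stack by clearing a shelf on one side and laying it on the other. We can also clear two consecutive shelves and lay them in the opposite order, using at most $5a$ bays. Sort the shelves by type, return the band to the bottom, and put the parked objects in a prescribed order. The result is the same for both configurations. ∎

### B. Good blocks

A traveling hole will need a supply of all three types of dimer. The next lemma provides it uniformly up to close packing.

**Lemma 2.** *Condition on all dimers not contained in a given $41\times41$ patch. For each type, the patch contains a dimer of that type with probability at least $p_0=2^{-3\cdot41^2}\min(1,z^{-2})$. For close-packed Gibbs states the same holds without the last factor.*

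*Proof.* There are at most $2^{3\cdot41^2}$ fillings. It suffices to modify the most probable one so that it contains the required type, while the monomer number stays fixed or drops by two. By symmetry we consider type 3.

If a monomer $x$ lies within distance 15 of the center, join it to $x+e_3$, releasing the former partner of that site if there is one. We may therefore assume that this neighborhood is covered by horizontal and vertical dimers. Denote them by $H(i,j)$ and $V(i,j)$ according to their positions.

Call two parallel dimers differing by $e_3$ a *slanted pair*. Such a pair can be replaced by two dimers of type 3. Two dimers filling a $2\times2$ square can be *flipped* to the other filling of that square. (These replacements compare equilibrium weights and are not moves of the dynamics.)

Suppose there is such a square within distance 10 of the center, and take it to be $\{0,1\}^2$.

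- If $(2,2)$ is covered by $H(1,2)$ or $V(2,1)$, we get a slanted pair after flipping the square if necessary.
- Otherwise we may assume, by reflection, that $H(2,2)$ is present. Then $(2,1)$ is covered by $H(2,1)$ or $V(2,0)$. In the first case, flip $H(2,1),H(2,2)$ to produce $V(2,1)$, which was just treated. In the second, make the original square vertical and flip $V(1,0),V(2,0)$. This produces the slanted pair $H(1,1),H(2,2)$.

Finally, suppose there are no squares or slanted pairs within distance 10. Then near the center $H(i,j)$ forces first $V(i+1,j+1)$ and then $H(i-1,j+1)$. By reflection, $V(i,j)$ forces $H(i+1,j+1)$ and $V(i+1,j-1)$.

We may assume that the central dimer is $H(0,0)$, so $V(1,1)$, $H(2,2)$ and $V(2,0)$ are present. Replace these four by $H(1,0)$, $H(1,2)$ and the type 3 dimers at $(0,0)$ and $(2,1)$. This is the eight-site move of Ref. [17]. ∎

Tile the lattice by $\ell\times\ell$ blocks $B_x=B_0+\ell x$, with the origin in the middle of $B_0$. Take $\ell\ge10w$ and put $k=w\ell$. A block is *good* if it contains at least $k+2$ dimers of each type, and *bad* otherwise.

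A block contains $m=\lfloor\ell/41\rfloor^2$ disjoint patches. Conditionally on all dimers not contained in the block, the count of each type dominates a binomial variable with parameters $m,p_0$. For large $\ell$ we have $k+2\le mp_0/2$. Chernoff's inequality then gives, for every finite set $J$ of blocks,

$$
P(\text{all blocks in }J\text{ are bad})\le\varepsilon^{|J|},\qquad \varepsilon=3e^{-mp_0/8}. \tag{8}
$$

We always take $\ell$ large enough that $\varepsilon\le10^{-3}$. *One value of $\ell$ works for all $z\le1$.*

Equation (8) allows the usual Peierls count of surrounding circuits of bad blocks. Except with probability $C\varepsilon$, a given block lies in an infinite cluster of good blocks joined along their sides. The same bound applies to two given blocks lying in one cluster, whatever their separation.

### C. A traveling hole

Let $B_x$ be good in a configuration $\omega$. Define $\Psi_x\omega$ by removing all dimers meeting $B_x$ and putting back $k$ fewer of each type, according to a fixed rule:

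- A vertical dimer goes in the middle of the lowest $w$ rows of $B_x$.
- A horizontal dimer goes in the middle of its leftmost $w$ columns.
- The others go on shelves inside $B_x$, avoiding the lowest $2w$ rows and the leftmost $w$ columns.

Allowing for three incomplete shelves, there is room for at least $(\ell-w-1)(\ell-2w-7)/2$ dimers. This exceeds $(\ell+2)^2/2-3k+1$, so the dimers fit with one to spare.

Let $x,x'$ be adjacent good blocks and $R=B_x\cup B_{x'}$. Both $\Psi_x\omega$ and $\Psi_{x'}\omega$ are open, after exchanging the coordinate axes if the blocks lie side by side. They have the same dimer counts in $R$. By Lemma 1,

$$
\Psi_x\omega\ \longleftrightarrow\ \Psi_{x'}\omega\quad\text{by allowed moves}. \tag{9}
$$

*A hole of $K=6k$ extra monomers can thus travel through the good blocks, restoring the background exactly behind it.*

To prove Theorem 2, suppose there is an infinite self-avoiding path $0,x_1,x_2,\dots$ of good blocks. This has probability at least $1-Ce^{-c\ell^2}$.

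Let $\eta$ be the configuration with $B_0$ emptied. Form $\tilde\omega$ from $\eta$ by placing $k$ dimers of each type on shelves in $B_0$. The blocks $x_1,x_2,\dots$ are still good. Lemma 1, applied to $B_0\cup B_{x_1}$, connects $\eta$ to $\Psi_{x_1}\tilde\omega$. Equation (9) then connects it to every $\Psi_{x_j}\tilde\omega$. There are finitely many monomers, so one of them can reach infinitely many sites. ∎

## V. Diffusion at Finite Monomer Densities

### A. A lower bound on the diffusion matrix

We let the hole carry the tag. Define $\Phi_x\omega$ like $\Psi_x\omega$, but with the tagged particle at position $(3w/2,3w/2)$ relative to the lower left corner of $B_x$. A tagged dimer is taken from those being put back. Lemma 1 gives Eq. (9) for $\Phi$ as well.

Fix a unit vector $u$ and a local function $f$. On good blocks put $U(x)=Y(\Phi_x\omega)$. Up to an additive constant, $U(x)$ differs from $\ell\,u\cdot x$ by at most $\|f\|_\infty$. We first show that for adjacent $x,x'$,

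$$
\big\langle(U(x)-U(x'))^2\,\mathbf 1_{\{x,x'\text{ good}\}}\big\rangle_\mu\le C_\ell\, z^{-K}\mathcal D(f), \tag{10}
$$

where $C_\ell$ depends only on $\ell$.

There are finitely many patterns $\pi$ of dimers meeting $R=B_x\cup B_{x'}$. For each one that makes both blocks good, fix a path of moves from $\Phi_x\omega$ to $\Phi_{x'}\omega$. By the last assertion of Lemma 1, one path works for every exterior compatible with $\pi$. The number of paths and their lengths are bounded in terms of $\ell$. By the Cauchy–Schwarz inequality, it suffices to bound $(\Delta Y)^2$ for one step of one path.

The configuration before that step comes from $\omega$ by replacing $\pi$ with a fixed pattern having $3k$ fewer dimers. This replacement is injective and multiplies the Gibbs weight by $z^K$. After this change of variables, the tag is at a specified site and a specified move is made. By translation invariance, the contribution of the step is at most $6z^{-K}\mathcal D(f)$. This proves Eq. (10).

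Next we use disjoint crossings, as in the theory of random resistor networks [18]. Assume $|u_1|\ge|u_2|$, the other case being symmetric. Consider the array of blocks $\{0,\dots,2n\}\times\{1,\dots,n\}$.

Suppose it has fewer than $n/2$ disjoint left–right crossings by good blocks. By Menger's theorem and planar duality, some self-avoiding top–bottom path, with diagonal steps allowed, contains fewer than $n/2$ good blocks. More than half of the blocks on that path are bad. By Eq. (8), this has probability at most

$$
(2n+1)\sum_{j\ge n}8^j2^j\varepsilon^{j/2},
$$

which tends to zero as $n\to\infty$.

Otherwise there are at least $n/2$ disjoint crossings, of total length at most $3n^2$. Along each, $U$ changes by at least $\ell n|u_1|-2\|f\|_\infty$. For large $n$, two applications of Cauchy–Schwarz give

$$
\sum_{\substack{x,x'\text{ adjacent}\\ \text{and good}}}(U(x)-U(x'))^2\ \ge\ \frac{(n/2)^2}{3n^2}\big(\ell n|u_1|-2\|f\|_\infty\big)^2 .
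$$

The sum has at most $6n^2$ terms. Take expectations, apply Eq. (10), divide by $n^2$, and let $n\to\infty$. The term $\|f\|_\infty$ drops out, leaving

$$
\mathcal D(f)\ge\frac{\ell^2u_1^2}{72\,C_\ell}\,z^K .
$$

This holds for every local $f$, and $u_1^2\ge1/2$. By Eq. (5), $D$ is positive definite for every $z>0$. For $z\le1$ the block size is an absolute constant, which proves the first inequality in Eq. (4).

### B. Ergodicity

Let $f$ be a bounded invariant function of the process $\xi_t$. Its Dirichlet form vanishes, so $\nu$-almost surely it is unchanged by every finite sequence of allowed moves. We show that it is also unchanged by deleting an untagged dimer.

Fix a bond $b$ disjoint from the tag at the origin. For $\omega$ containing a dimer on $b$, let $\omega'$ be $\omega$ with that dimer deleted. Take $\ell$ large enough that $b\subset B_0$. Define $\Psi_x^+$ like $\Psi_x$, except that it puts back one more dimer of the type of $b$.

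Let $y$ be a distant block. Except on an event of $\nu$-probability at most $\delta_\ell$, a path of good blocks avoiding $0$ joins $y$ to a neighbor $x$ of $0$. Here $\delta_\ell\to0$ uniformly in $y$. This follows from the Peierls bound, since $\nu$ is $\mu$ conditioned on a fixed event of positive probability.

When the path exists, Lemma 1 gives

$$
\Psi_y\omega\ \longleftrightarrow\ \Psi_x\omega\ \longleftrightarrow\ \Psi_x^+\omega'\ \longleftrightarrow\ \Psi_y^+\omega' .
$$

The middle step takes place in $B_x\cup B_0$ and returns the tag to the origin.

Each of the maps $\omega\mapsto\omega'$, $\omega\mapsto\Psi_y\omega$ and $\omega\mapsto\Psi_y^+\omega'$ changes a bounded number of bonds. Each therefore sends $\nu$, restricted to its domain, to a measure at most $M\nu$, with $M$ independent of $y$. In particular, $f(\Psi_y\omega)=f(\Psi_y^+\omega')$ almost surely when the path exists.

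Let $f_0$ be local, and take $y$ so distant that $\Psi_y$ and $\Psi_y^+$ do not affect it. The triangle inequality gives

$$
\big\langle|f(\omega)-f(\omega')|\,\mathbf 1_{\{b\in\omega\}}\big\rangle_\nu\le2\|f\|_\infty\delta_\ell+(1+3M)\|f-f_0\|_{L^1(\nu)} .
$$

Let $f_0\to f$, and then $\ell\to\infty$. The left side must vanish.

Thus $f$ is almost surely unchanged when finitely many untagged dimers are deleted. It agrees almost surely with a tail function, and so is constant. The process is ergodic, and the Brownian limit follows from Sec. II.

### C. From fugacity to density

The second inequality in Eq. (4) follows from

$$
\rho\le Cz^{2/5}\qquad(z\le1). \tag{11}
$$

To prove this we use the path-switching argument of Kenyon, Randall and Sinclair [19].

On an $L\times L$ torus with $L\ge4$ even, let $N_j$ count the configurations with $j$ monomers. Let $N_0\,m(r)$ count those whose only monomers are $0$ and $r$. Take a bond vector $e$ and $r\ne0,\pm e$.

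Superpose a configuration with monomers $0,r$ and one with monomers $e,r+e$. Exchange their dimers along the alternating path starting at $0$. This operation is injective.

- If the path ends at $e$, the new monomer pairs are $\{e,r\}$ and $\{0,r+e\}$.
- If it ends at $r$ or at $r+e$, adding the dimers $\{0,e\}$ and $\{r,r+e\}$ gives two close packings.

Hence $m(r)^2\le m(r-e)m(r+e)+2$, and so

$$
m(r-e)-2m(r)+m(r+e)\ge-4.
$$

On a straight segment of length at most $L$ avoiding $0$, the function $m$ therefore exceeds its larger endpoint value by at most $L^2/2$. At the neighbors of $0$ we have $m\le1$. Applying the bound along the two axes, and then around each remaining column, gives $m\le2L^2$. Thus $N_2/N_0\le L^6$.

In terms of the zeros of Sec. II, the mean monomer number on the torus is

$$
\sum_j\frac{z^2}{z^2+\lambda_j^2}\le z^2\sum_j\lambda_j^{-2}=2z^2\frac{N_2}{N_0}\le2z^2L^6 .
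$$

The function $\lambda\mapsto z^2/(z^2+\lambda^2)$ has total variation 2. By interlacing, deleting a vertex from any graph changes the mean monomer number by at most 2.

Deleting one row and one column turns the torus into a square of side $L-1$. Deleting every $L$th row and column turns a large box into copies of the same square. So $\rho$ differs from the torus density by at most $8/L$, and

$$
\rho\le 8/L+2z^2L^4.
$$

Choosing $L$ of order $z^{-2/5}$ proves Eq. (11) and completes the proof of Theorem 3.

## VI. Conclusion

Forbidding rotations does not change the asymptotic diffusion law at any positive monomer density. Both monomers and dimers have Brownian limits. Near close packing, a hole of fixed size can carry either through the packing, so the slowing down is at most polynomial in $1/\rho$. A single monomer, by contrast, is exponentially localized, and its tree is described exactly by Eq. (6).

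The holes in our proof are far larger than the clusters simulated in Ref. [7], so our bounds are compatible with the long subdiffusive window observed there. It remains open whether an isolated pair, or a cluster of three or four monomers, can escape to infinity with positive probability, and by what diffusion law. The true power of $\rho$ in $D$ is also undetermined.
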